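\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem,booktabs,array,tabularx}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Test}{\mathcal{T}}
\newcommand{\Gr}{\mathcal{G}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\NTIME}{\mathrm{NTIME}}
\newcommand{\UNSAT}{\mathrm{UNSAT}}
\newcommand{\gD}{\gamma_{\mathrm D}}
\newcolumntype{Y}{>{\raggedright\arraybackslash}X}

\title{Zero Knowledge from Moduli and Transposition:\\
A Short Proof of the Quasilinear Zero-Knowledge PCP Theorem}
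\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Park and Fan (2026) that, for all polynomials $T$ and $b$, $\NTIME(T)$ has
binary constant-query PCPs of length $(T+b)\cdot\polylog(T+b)$ that are perfect zero knowledge against $b$ adaptive
queries. Our construction works in characteristic two. As a result the prover and the perfect simulator run in
strict polynomial time on fair coins, and the simulator never fails. This strengthens the theorem and answers a
question of Park and Fan.

Their locator lemma, which rests on the Corvaja--Zannier bound for points on curves, is replaced by two arguments
from linear algebra. First, if the Reed--Solomon proof of proximity of Ben-Sasson and Sudan is allowed twice the
usual degree in its rows, then any $k$ symbols of a random accepting proof depend only on the input modulo a
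polynomial of degree at most $k$. Second, the transpose of the same linear system also certifies low degree, and
the soundness of the original implies that a few symbols of the transpose reveal only a few input values. We run
one standard arithmetisation twice, once with each system, and finish with Dinur's gap amplification.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

\subsection{Short zero-knowledge PCPs}

By the PCP theorem \cite{AS98,ALMSS98}, membership in an NP language can be certified by a proof of which the
verifier inspects only $O(1)$ bits. A PCP is \emph{zero knowledge with query bound $b$} \cite{KPT97} if whatever a
verifier sees in $b$ positions of its choice can be generated efficiently without the witness. Gur, O'Connor and
Spooner \cite{GOS25} obtained perfect zero knowledge with $O(1)$ queries and polynomial length. They asked whether
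the length can be quasilinear, as it can without zero knowledge \cite{BS08,Din07}. For $\NTIME(T)$, Zeilberger,
O'Connor, Gur and Spooner \cite{ZOGS26} reached length $\tilde O(T+b^2)$, and Park and Fan \cite{PF26} reached
$\tilde O(T+b)$.

The proof in \cite{PF26}, the only proof of the last bound known to us, is long. Its core, the locator lemma, counts
zeros and poles on algebraic curves and applies a bound of Corvaja and Zannier \cite{CZ13}. That argument needs large
characteristic and multiplicative groups of coprime orders at every level of a recursion. Supplying these takes a
special family of smooth integers and Linnik's theorem.

\subsection{Our results}

We prove the theorem of Park and Fan without these tools. Section~\ref{sec:defs} has the definitions.

\begin{theorem}[main theorem]\label{thm:main}
Let $T(N)\ge N$ and $b(N)\ge1$ be time-constructible polynomials, of any relative size, and let $R\in\NTIME(T)$. Then
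$R$ has a PCP over $\{0,1\}$ such that the following hold, with absolute constants $Q$ and $C$.
\begin{enumerate}[label=(\roman*),nosep]
\item \emph{Verifier.} It uses $\poly(|x|)$ time, $O(\log(T+b))$ fair coins and at most $Q$ non-adaptive queries.
\item \emph{Completeness and soundness.} Honest proofs are always accepted, and the soundness error is at most
$1/e<\frac12$.
\item \emph{Length.} The proof has $O((T+b)\log^C(T+b))$ bits, with a hidden constant independent of $x$.
\item \emph{Prover.} On $(x,w)\in R$ it runs in strict polynomial time on fair coins.
\item \emph{Zero knowledge.} A single black-box, straight-line simulator, given only $x$, reproduces exactly the
view of every adaptive, computationally unbounded verifier $V^*$ that makes at most $b$ distinct queries. It uses
fair coins and always halts within time $\poly(|x|)\cdot(1+Q^*)+O(|\rho|)$, where $Q^*$ counts the queries of $V^*$
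with multiplicity and $\rho$ is the coin sequence of $V^*$.
\end{enumerate}
\end{theorem}

This contains \cite[Theorem~1.1]{PF26}. There the prover takes expected polynomial time, and the simulator takes
expected polynomial time, or may fail, or has a small statistical error. An exact simulator in strict polynomial time
meets all three specifications. Whether one exists with these parameters is open question~(ii) of
\cite[\S1.5]{PF26}.

Apart from textbook material we use four published results: the quasilinear Cook--Levin theorem, Bene\v{s} routing,
the Polishchuk--Spielman bivariate test and Dinur's gap amplification. They are stated as Facts~\ref{fact:CL},
\ref{fact:benes}, \ref{fact:PS} and~\ref{fact:dinur}. All four are standard ingredients of quasilinear PCPs
\emph{without} zero knowledge, and all four are also used in \cite{PF26}. Every statement about zero knowledge that
we need is proved here.

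\subsection{Comparison with previous work}

Table~\ref{tab:compare} sets the two proofs side by side. In its last row $E_C$ and $E_L$ are the logarithms of the
size blow-up and of the locality of one round of gap amplification.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{lYY}
\toprule
 & \cite{PF26} & this paper\\\midrule
field & prime field from Linnik's theorem & characteristic two\\
domains & unions of cosets of groups of coprime smooth orders & $\F_2$-subspaces\\
one recursion step & a mask and two bivariate tables & one bivariate table\\
leakage bound & divisibility on curves, Corvaja--Zannier & a dimension count, duality\\
perfect simulator & expected polynomial time, or may fail & strict polynomial time\\
exponent $C$ & $122+26.38(E_C+E_L)$ & $33+18(E_C+E_L)$\\
\bottomrule
\end{tabularx}
\caption{Two proofs of the length bound $(T+b)\log^C(T+b)$.}\label{tab:compare}
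\end{table}

\subsection{Why a short proof is possible}

Park and Fan build a proof of proximity with two properties at once. It is locally testable, and $k$ of its symbols
reveal only about $k$ \emph{values} of the input polynomial. They also show that several simpler designs, among them a
single bivariate table, lack the second property \cite[App.~B]{PF26}.

We never need both properties in one object. Our first system is locally testable, and $k$ of its symbols reveal at
most a \emph{residue} of the input modulo a polynomial of degree $k$. A residue can include derivatives and values outside
the domain, so the lower bounds of \cite[App.~B]{PF26} do not apply. Our second system reveals only values, and we do
not ask it to be locally testable. We use the second system to make the leak of the first one harmless.

\subsection{Limitations and open questions}

The constants $Q$ and $C$ come from gap amplification and remain very large. Without zero knowledge, Gay and Jeronimo
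\cite{GJ26} have recently obtained constant-query PCPs of length $O(s\log s)$ for circuits of size $s$. We do not know
whether zero knowledge is possible at a comparable length. As in \cite{PF26}, the verifier takes time polynomial in
$T+b$, so superpolynomial query bounds are not covered.

\subsection{Organisation}

Section~\ref{sec:overview} explains the ideas and Section~\ref{sec:defs} fixes the definitions.
Section~\ref{sec:main} derives Theorem~\ref{thm:main} from three statements, two of which are proved in
Section~\ref{sec:key} and the third in Section~\ref{sec:amp}. Section~\ref{sec:related} records the sources of the
ingredients.

\section{Technical overview}\label{sec:overview}

\subsection{The shell}

An algebraic PCP writes a satisfying assignment as the values of some polynomials on a set $H$. The proof tabulates
these polynomials on a disjoint set $D$ and certifies that the tables have low degree. Following \cite{PF26}, we call
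this outer construction the \emph{shell}. As usual, we add random multiples of the vanishing polynomial of $H$ to the
polynomials. Their residues modulo a polynomial $G$ of small degree then reveal only the assignment bits stored at
the roots of $G$. So it suffices to know that a few symbols of a degree certificate depend only on such a residue,
and to deal with the roots of $G$ that lie in $H$.

\subsection{Proof idea for the modulus lemma}

Ben-Sasson and Sudan \cite{BS08} certify the degree of $g$ by a bivariate polynomial $Q$ with $Q(X,\varphi(X))=g$, whose
rows and columns are certified recursively. They take for $Q$ the base-$\varphi$ expansion $g^\sharp$ of $g$. If we allow
twice the degree in $X$, then for $g=Gf$ the product $G^\sharp f^\sharp$ is a valid choice too. A dimension count gives a $G$ of degree at most $k$ for which
$G^\sharp$ vanishes on $k$ given symbols. Every multiple of $G$ then has a certificate that is zero on these symbols,
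so in a random certificate they depend only on $g\bmod G$. The same count goes through the recursion with no loss.

\subsection{Transposition}

We have no control over the roots of $G$, so $k$ queries to the resulting PCP may reveal about $k$ bits of the
assignment. We therefore first replace the formula by one whose honest assignment can safely be read in that many
places. This step needs no soundness gap.

The degree test is a sparse linear system $My=0$. The dual of a Reed--Solomon code is a Reed--Solomon code, so systems
of the form $M^{\mathsf T}u=g$ also certify low degree. Reading $k$ entries of $u$ reveals only the inner products
$\langle g,y\rangle$ for which $My$ is supported on these $k$ entries. By soundness such a $y$ is close to a codeword.
Codewords are orthogonal to $g$, so $\langle g,y\rangle$ involves only a few values of $g$ on $D$. With this test all
roots of $G$ lie in $D$, and the shell reveals nothing. Its output is the formula we wanted.

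\section{Definitions}\label{sec:defs}

\subsection{Notation}

Logarithms are binary, $\F$ is a finite field of characteristic two, and a \emph{subspace} of $\F$ is an
$\F_2$-subspace. The letter $n=2^\ell$ denotes a degree bound. We write $\Pol_d$ for the polynomials in $\F[X]$ of degree
less than $d$, and identify them with their tables on a set of at least $d$ points. Distances are Hamming distances and
are not normalised. For $S\subseteq\F$ put $Z_S=\prod_{z\in S}(X-z)$. If $U$ is a subspace, then $Z_U$ is an
$\F_2$-linear map with kernel $U$, and its derivative is a nonzero constant \cite[\S3.4]{LN97}. A \emph{formula} is a
nonempty list of clauses of three literals each, with repetitions allowed.

\emph{Efficient} means strict polynomial time on fair coins, measured in the size of the public data: the formula, the
linear system and $|\F|$. Gaussian elimination efficiently samples an exactly uniform solution of any consistent linear
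system over $\F$, because $|\F|$ is a power of two. Our prover and samplers make no other random choices.

\subsection{PCPs and zero knowledge}

A relation $R$ is in $\NTIME(T)$ if its witnesses have length at most $T(|x|)$ and a multitape Turing machine decides
$(x,w)\in R$ in time $T(|x|)$. A PCP for $R$ consists of a randomised prover, which maps $(x,w)\in R$ to a string, and a
verifier with input $x$ and oracle access to a string. The soundness error is the largest acceptance probability over
all strings and all $x$ without a witness.

A \emph{strategy} is any randomised adaptive oracle algorithm, with no time bound. Its \emph{view} consists of its coins,
queries and answers. The PCP is \emph{perfect zero knowledge with query bound $b$} if one simulator, given $x$ and
black-box access to any strategy that makes at most $b$ distinct queries, outputs exactly the law of its view of the honest
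proof, for all $(x,w)\in R$. The simulator is \emph{straight-line} if it runs the strategy once and answers the queries as
they come. A call to the strategy counts as one step.

\subsection{Lazy samplers}

\begin{definition}\label{def:sim}
A randomised map $\pi$, defined on a set $\mathcal A$ of strings, is \emph{$(t,c)$-simulatable} if there is an efficient
stateful algorithm, the \emph{sampler}, that has oracle access to a string $\alpha$ and answers queries one at a time as
follows. After $k\le t$ distinct queries it has read at most $ck$ symbols of $\alpha$. If $\alpha\in\mathcal A$, every strategy
making at most $t$ distinct queries has the same law of views against the sampler as against $\pi(\alpha)$.
\end{definition}

Counters can enforce the bounds on time and reads, so we describe samplers only for $\alpha\in\mathcal A$. A deterministic
map is \emph{$c$-local} if each output symbol is efficiently computable from at most $c$ input symbols at efficiently
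computable positions. Such a map is $(\infty,c)$-simulatable.

\begin{lemma}[composition]\label{lem:comp}
Let $\pi_1$ be $(t_1,c_1)$-simulatable. Let $\pi_2$ be $(t_2,c_2)$-simulatable, with $c_2\ge1$, on a set that contains all
outputs of $\pi_1$. Then $\pi_2\circ\pi_1$, with independent coins, is $(\min(t_2,t_1/c_2),\,c_1c_2)$-simulatable.
\end{lemma}
\begin{proof}
Conditioned on any value of $\pi_1(\alpha)$, the law of the view is unchanged if the second sampler answers the queries,
with oracle $\pi_1(\alpha)$. The strategy and this sampler together form a strategy that makes at most $t_1$ distinct queries
to $\pi_1(\alpha)$. Let the first sampler answer those.
\end{proof}

\subsection{Degree tests and moduli}

\begin{definition}\label{def:test}
Let $n=2^\ell\ge4$ and let $D\subseteq\F$ be a subspace of size $16n$. Consider a list of homogeneous $\F$-linear equations
in variables indexed by a set $I\supseteq D$. A \emph{certificate} for $g:D\to\F$ is a solution $y\in\F^I$ with $y|_D=g$.
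\begin{itemize}[nosep]
\item The list is a \emph{degree test on $D$} if every $g\in\Pol_n$ has a certificate and every $g$ with a certificate lies in
$\Pol_{2n}$.
\item It is \emph{sparse} if it is efficiently constructible and has $O(n\ell^6)$ variables and equations, with $O(\ell)$
variables in each equation.
\item A \emph{modulus} for $S\subseteq I$ is a monic $G\in\F[X]$ such that every multiple of $G$ in $\Pol_n$ has a certificate
that vanishes on $S$.
\end{itemize}
\end{definition}

\begin{lemma}[least modulus]\label{lem:mod}
Fix a degree test, and let $S$ have a modulus of degree at most $n/2$.
\begin{enumerate}[label=(\alph*),nosep]
\item A modulus $G_S$ of least degree is efficiently computable. It divides every modulus of degree at most $n/2$ for $S$ or
for a superset of $S$.
\item If $g,g'\in\Pol_n$ are congruent modulo $G_S$, then uniformly random certificates for $g$ and for $g'$ have the same law
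on $S$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The elements of $\Pol_n$ that have a certificate vanishing on $S$ form a linear space $K$, which Gaussian elimination
computes. A monic $G$ of degree $d$ is a modulus iff $X^iG\in K$ for $0\le i<n-d$. This is a linear system in the
coefficients of $G$, and we try $d=0,1,\dots$ in turn.

A modulus for a superset of $S$ is a modulus for $S$. So it remains to show that the gcd of two moduli $G,G'$ of degree at
most $n/2$ is a modulus. Write a multiple $f\in\Pol_n$ of the gcd as $uG+u'G'$ with $\deg u'<\deg G$. Then $u'G'\in\Pol_n$, and
hence $uG\in\Pol_n$. Both terms lie in $K$, and so does $f$.

(b) Take a certificate for $g'-g$ that vanishes on $S$. Adding it is a bijection from the certificates for $g$ to those for
$g'$, and it does not change the entries in $S$.
\end{proof}

\section{The construction and the main theorem}\label{sec:main}

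\subsection{Roadmap}

We use the following three results, proved in Sections~\ref{sec:key} and~\ref{sec:amp}. In the first two, $D$ is any subspace
of size $16n$, where $n=2^\ell\ge4$, and
\[\kappa=64(2\ell)^8 .\]

\begin{theorem}[modulus lemma]\label{thm:mod}
There is a sparse degree test $\Test_D$ on $D$, with each variable in $O(\ell)$ equations, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item if $y$ violates $v$ equations, then $y|_D$ is within distance $\kappa v$ of $\Pol_{2n}$;
\item every set $S$ of variables has a modulus of degree at most $|S|$.
\end{enumerate}
\end{theorem}

\begin{theorem}[transposed test]\label{thm:dual}
There is a sparse degree test $\Test_D^*$ on $D$ in which every set $S$ of at most $n/\kappa$ variables has a modulus that
divides $Z_D$ and has degree at most $2\kappa|S|$.
\end{theorem}

\begin{theorem}[local gap amplification]\label{thm:amp}
There are absolute integer constants $Q,E_C,E_L$ with the following property. From a formula with $m$ clauses and
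$\gamma\in(0,1]$ one constructs, in time $\poly(m/\gamma)$, a verifier and an $O(\gamma^{-E_L})$-local map from assignments to
binary proofs of length $O(m\gamma^{-E_C})$. The verifier tosses $O(\log(2m/\gamma))$ fair coins and makes at most $Q$
non-adaptive queries. It always accepts the image of a satisfying assignment. If every assignment violates at least $\gamma m$
clauses, it accepts every proof with probability at most $1/e$.
\end{theorem}

\subsection{Arithmetisation}

\begin{fact}[Bene\v{s} routing \cite{Ben64,Wak68}]\label{fact:benes}
Every permutation of $\F_2^h$ can be written, in time $\poly(2^h)$, as a composition $\sigma_1\circ\dots\circ\sigma_{2h-1}$ of
permutations, where for each $i$ there is a unit vector $d_i$ with $\sigma_i(z)\in\{z,z+d_i\}$ for all $z$.
\end{fact}

Let $\Phi$ be a formula with $m$ clauses and let $n=2^\ell\ge32m$. Take $|\F|=32n$ and a subspace $D$ of size $16n$. Put
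$h=\ell-3$, choose $\F_2$-independent $e_1,\dots,e_h\in D$ and $\theta\in\F\setminus D$, and let
\[H=\theta+\mathrm{span}_{\F_2}(e_1,\dots,e_h).\]
Then $|H|=n/8\ge4m$, the sets $H$ and $D$ are disjoint, and adding any $e_j$ preserves both.

Give each clause its own coset of $\mathrm{span}_{\F_2}(e_1,e_2)$ in $H$ and a \emph{base point} $z$ in that coset, and place its
literals at $z$, $z+e_1$ and $z+e_2$. Let $\sigma$ be a permutation of $H$ that cycles through the places of each variable and
fixes the unused points. By Fact~\ref{fact:benes}, $\sigma=\sigma_1\circ\dots\circ\sigma_L$ with $L=2h-1$ and directions
$d_i\in\{e_1,\dots,e_h\}$.

By interpolation on $H$ define the following polynomials in $\Pol_{n/8}$. Let $s_0$ be the indicator of the base points, and for
$1\le i\le L$ let $s_i$ be the indicator of the points moved by $\sigma_i$. Let $\lambda$ equal, at the place of each literal, the
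bit that satisfies it, and $0$ at unused points. For a tuple of polynomials $\bp=(p_0,\dots,p_{L-1})$ put $p_L=p_0$ and
\begin{align*}
C_0(\bp)&=s_0(X)\prod_{d\in\{0,e_1,e_2\}}\bigl(p_0(X+d)-\lambda(X+d)\bigr),\\
C_i(\bp)&=p_i(X)-(1-s_i(X))\,p_{i-1}(X)-s_i(X)\,p_{i-1}(X+d_i)\qquad(1\le i\le L).
\end{align*}

\begin{lemma}\label{lem:arith}
(a) If $C_0(\bp),\dots,C_L(\bp)$ vanish on $H$, then $\Phi$ is satisfiable.

(b) A satisfying assignment $\alpha$ gives tables $A_0,\dots,A_{L-1}:H\to\{0,1\}$ such that all $C_i(\bp)$ vanish on $H$ whenever
$p_i|_H=A_i$ for all $i<L$. Each table entry is $0$ or a bit of $\alpha$ at a known position.
\end{lemma}
\begin{proof}
For $i\ge1$, the vanishing of $C_i(\bp)$ on $H$ says that $p_i=p_{i-1}\circ\sigma_i$ on $H$.

(a) We get $p_0=p_0\circ\sigma$ on $H$, so $p_0$ is constant on the places of each variable. Assign this value to the variable if it
is a bit, and $0$ otherwise. The vanishing of $C_0(\bp)$ at a base point shows that the clause has a true literal.

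(b) Let $A_0$ hold the value of each variable at its places and $0$ elsewhere, and put $A_i=A_{i-1}\circ\sigma_i$. Then
$A_L=A_0\circ\sigma=A_0$, and at each base point a true literal gives a vanishing factor of $C_0(\bp)$.
\end{proof}

\subsection{The shell}

Fix one of the tests $\Test_D$ and $\Test_D^*$. We define a system $\Sigma$ of equations over $\F$. For each of the $2L+1$ names
$p_0,\dots,p_{L-1},q_0,\dots,q_L$ it contains a copy of the test, on its own variables. The variables indexed by $D$ in a copy form
the \emph{table} of that name. In addition $\Sigma$ contains the equations
\begin{equation}\label{eq:check}
C_i(\bp)(z)=Z_H(z)\,q_i(z)\qquad(0\le i\le L,\ z\in D),
\end{equation}
in which the values of the $p_j$ and of $q_i$ are read from the tables.

A satisfying assignment $\alpha$ of $\Phi$ gives the following random \emph{honest solution} of $\Sigma$.
\begin{enumerate}[nosep]
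\item Put $p_i=\hat A_i+Z_Hr_i$, where $\hat A_i\in\Pol_{n/8}$ interpolates $A_i$ and the $r_i\in\Pol_{n/8}$ are uniform and independent.
\item Put $q_i=C_i(\bp)/Z_H$. This is a polynomial by Lemma~\ref{lem:arith}(b). It lies in $\Pol_n$ because $\deg C_i(\bp)<n/8+3n/4$.
\item For each of these $2L+1$ polynomials choose a uniform certificate, independently.
\end{enumerate}

\begin{lemma}[soundness]\label{lem:sound}
If $\Phi$ is unsatisfiable, then $\Sigma$ has no solution. If moreover the test is $\Test_D$, every assignment violates at least
$n/\kappa$ equations of $\Sigma$.
\end{lemma}
\begin{proof}
Let an assignment violate $v$ equations, and let its tables be within total distance $\delta$ of polynomials $p_i,q_i\in\Pol_{2n}$. By
Lemma~\ref{lem:arith}(a), some $C_i(\bp)-Z_Hq_i$ is a nonzero polynomial. Its degree is less than $7n$, so it is nonzero at more than
$9n$ points of $D$. A table entry occurs in at most three of the equations~\eqref{eq:check} for this $i$. Hence $v\ge9n-3\delta$.

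If $v=0$, we can take $\delta=0$ by the definition of a degree test, which is a contradiction. For $\Test_D$ we can take
$\delta\le\kappa v$, and then $v\ge9n/(1+3\kappa)\ge n/\kappa$.
\end{proof}

\begin{lemma}[simulation]\label{lem:sim}
The map from satisfying assignments to honest solutions is $(n/(16\ell),\,4\ell^2)$-simulatable if the test is $\Test_D$, and
$(n/(32\kappa\ell),\,0)$-simulatable if it is $\Test_D^*$.
\end{lemma}
\begin{proof}
Put $\mu=1$ for $\Test_D$ and $\mu=2\kappa$ for $\Test_D^*$. Suppose that $k\le n/(16\mu\ell)$ variables have been queried. For each
$g$ among the $2L+1$ polynomials let $S_g$ be the set queried in its copy of the test, and put
\[
G=\prod_gG_{S_g},\qquad \Gamma(X)=\prod_{d\in\{0,e_1,\dots,e_h\}}G(X+d)^2 .
\]
By Theorems~\ref{thm:mod} and~\ref{thm:dual}, $\deg G\le\mu k$, so $\deg\Gamma\le2\ell\mu k\le n/8$. By Lemma~\ref{lem:mod}(a), $\Gamma$ is
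efficiently computable from the queried positions, and a further query replaces it by a multiple of itself. We need two observations.

\emph{(A) The residues $\bp\bmod\Gamma$ determine every $g\bmod G$, efficiently.} Indeed $G(X)^2$ divides $\Gamma(X+d)$ for each shift $d$
above. So these residues determine all $p_i(X+d)$ modulo $G^2$, and hence all $C_i(\bp)$ modulo $G^2$. Now solve
$Z_Hq\equiv C_i(\bp)\pmod{G^2}$ for $q$. Any solution has $G^2\mid Z_H(q-q_i)$, and as $Z_H$ is squarefree this gives $G\mid q-q_i$.

\emph{(B) The residues $p_i\bmod\Gamma$ are independent, and each is uniform among the residues that agree with $A_i$ at the roots of
$\Gamma$ in $H$.} Indeed $r_i\bmod\Gamma$ is uniform, because $\deg\Gamma\le n/8$. So $Z_Hr_i\bmod\Gamma$ is uniform among the multiples of
$\gcd(Z_H,\Gamma)$.

\emph{The sampler.} It stores its earlier answers and a value for $\bp\bmod\Gamma$; initially $\Gamma=1$. On a new query, to the copy of
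$g$ say, it updates $S_g$, $G$ and $\Gamma$ and takes two steps.
\begin{enumerate}[nosep]
\item It reads from $\alpha$ the entries of all $A_i$ at the roots of $\Gamma$ in $H$. It samples $\bp\bmod\Gamma$ from the law in (B),
conditioned on the residues stored before.
\item It computes the remainder $g^*$ of $g$ modulo $G$ by (A). It samples a uniform certificate for $g^*$ among those that agree with
the earlier answers in this copy, and returns the queried entry.
\end{enumerate}
Both steps sample a uniform solution of a linear system.

\emph{Exactness.} Fix the coins of the strategy. We show by induction that the pair formed by the transcript $\tau$ and $\bp\bmod\Gamma$
has the same law for the sampler as for the honest solution. Condition on a possible value of this pair. It determines the next query.

For the honest solution, $\Pr[\tau\mid\bp]$ is the probability that the certificates take the recorded values on the sets $S_g$. By
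Lemma~\ref{lem:mod}(b) and (A), it depends only on $\bp\bmod\Gamma$. By Bayes' rule, the law of $\bp$ given the pair is therefore its
law given $\bp\bmod\Gamma$ alone. So Step~1 samples the new residues correctly.

Given $\bp$ and $\tau$, the certificate for $g$ is uniform among those that agree with the earlier answers in its copy. By
Lemma~\ref{lem:mod}(b), uniform certificates for $g$ and for $g^*$ have the same law on the enlarged set $S_g$. So the system in Step~2 is
consistent, and the answer has the correct conditional law.

\emph{Reads.} For $\Test_D$ the sampler has read at most $L\deg\Gamma\le4\ell^2k$ bits of $\alpha$. For $\Test_D^*$ each $G_{S_g}$ divides
$Z_D$, by Theorem~\ref{thm:dual} and Lemma~\ref{lem:mod}(a). All roots of $\Gamma$ then lie in $D$, which is disjoint from $H$, and nothing
is read.
\end{proof}

\begin{theorem}[the shell]\label{thm:shell}
Let $\Phi$ have $m$ clauses and let $n=2^\ell\ge32m$. For either test one can efficiently construct a formula $\Phi'$ with $O(n\ell^{10})$
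clauses and an efficient randomised map $\pi$ from satisfying assignments of $\Phi$ to satisfying assignments of $\Phi'$, such that:
\begin{enumerate}[label=(\alph*),nosep]
\item for $\Test_D^*$, the map $\pi$ is $(\Omega(n/\ell^{10}),0)$-simulatable, and $\Phi'$ is unsatisfiable if $\Phi$ is;
\item for $\Test_D$, the map $\pi$ is $(\Omega(n/\ell^2),O(\ell^3))$-simulatable, and if $\Phi$ is unsatisfiable then every assignment
violates an $\Omega(\ell^{-18})$ fraction of the clauses of $\Phi'$.
\end{enumerate}
\end{theorem}
\begin{proof}
The system $\Sigma$ has $O(n\ell^7)$ equations. Write each variable as $\ell+5$ bits. An equation involves $O(\ell)$ variables and
$O(\ell)$ field operations, so a Boolean circuit of fan-in two and size $O(\ell^3)$ checks it. Introduce a variable for each gate. Let
$\Phi'$ say, with $O(1)$ clauses per gate, that all gates are evaluated correctly and all circuits accept \cite{Tse68}. An assignment whose
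bits violate $v$ equations violates at least $v$ clauses.

The map $\pi$ samples the honest solution, writes it in binary and appends the gate values. The last two operations form an
$O(\ell)$-local map. Now apply Lemmas~\ref{lem:sound}, \ref{lem:sim} and~\ref{lem:comp}, with $\kappa=O(\ell^8)$.
\end{proof}

\subsection{The main theorem}

\begin{fact}[quasilinear Cook--Levin \cite{Coo88}]\label{fact:CL}
For $R\in\NTIME(T)$ there is a $\poly(T)$-time map from $x$ to a formula with $O(T\log(T+1))$ clauses that is satisfiable iff $x$ has a
witness. A satisfying assignment is computable from $(x,w)\in R$ in time $\poly(T)$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Phi_0$ be the formula of Fact~\ref{fact:CL}, with $m$ clauses. Let $n=2^\ell\ge32m$; we fix its value below. We take three steps.
\begin{enumerate}[nosep]
\item Apply Theorem~\ref{thm:shell}(a) to $\Phi_0$ and $n$. This gives a formula $\Phi_1$ with $m_1=O(n\ell^{10})$ clauses and an
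$(\Omega(n/\ell^{10}),0)$-simulatable map $\pi_1$.
\item Apply Theorem~\ref{thm:shell}(b) to $\Phi_1$ and the least power of two $n'\ge\max(n,32m_1)$. As $\log n'=\Theta(\ell)$, this gives a
formula $\Phi_2$ with $O(n\ell^{20})$ clauses and an $(\Omega(n/\ell^2),O(\ell^3))$-simulatable map $\pi_2$. If $x$ has no witness, every
assignment violates at least a fraction $\gamma=\Theta(\ell^{-18})$ of $\Phi_2$.
\item Apply Theorem~\ref{thm:amp} to $\Phi_2$ and $\gamma$. This gives the verifier and an $O(\ell^{18E_L})$-local map $\pi_3$ to proofs of
length $O(n\ell^{20+18E_C})$.
\end{enumerate}
The prover computes a satisfying assignment of $\Phi_0$ and applies $\pi_3\circ\pi_2\circ\pi_1$. By Lemma~\ref{lem:comp} this map is
$(cn/\ell^E,0)$-simulatable, where $E=13+18E_L$ and $c>0$ is an absolute rational constant.

Choose the least $n=2^\ell\ge32m$ with $cn/\ell^E\ge b$. Then $n=O((T+b)\log^E(T+b))$ and $\ell=O(\log(T+b))$. In particular
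$n\le\poly(|x|)$. Items (i)--(iv) follow, with
\[C=33+18(E_C+E_L).\]
For (v), the sampler of the composed map is exact for $b$ distinct queries and never reads its oracle, so it needs only $x$. The simulator
tosses the coins of $V^*$ and runs it once. It passes new queries to the sampler, answers repeated queries from its record, and outputs the
resulting view. Each query takes time $\poly(|x|)$ in the worst case.
\end{proof}

\section{The modulus lemma and the transposed test}\label{sec:key}

This section proves Theorems~\ref{thm:mod} and~\ref{thm:dual}. The layout of $\Test_D$ and its soundness argument follow \cite[\S6]{BS08}. The
change is that the rows have degree bound $2k$ instead of $k$.

\subsection{The recursive test}

If $n=4$, the variables of $\Test_D$ are the $64$ points of $D$, and its equations are $60$ linear equations that define $\Pol_4$ inside $\F^D$.
We call this test a \emph{leaf}.

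For $\ell\ge3$ put $k=2^{\lfloor\ell/2\rfloor}$ and choose subspaces $U\subseteq A\subseteq D$ of sizes $k$ and $16k$. Let $\varphi=Z_U$, which has
degree $k$. Then $B=\varphi(D)$ is a subspace of size $16n/k$. For $\beta\in B$ the fibre $F_\beta=\{z\in D:\varphi(z)=\beta\}$ is a coset of $U$, so
we can choose a subspace $D_\beta\subseteq D$ of size $32k$ that contains $A\cup F_\beta$.

The test has a variable for each pair $(a,\beta)$ with $\beta\in B$ and $a\in D_\beta$. The point $z\in D$ is identified with the pair
$(z,\varphi(z))$. The equations are those of the following \emph{children}:
\begin{itemize}[nosep]
\item for each $\beta\in B$, a copy of $\Test_{D_\beta}$, with degree bound $2k$, on the \emph{row} $D_\beta\times\{\beta\}$;
\item for each $a\in A$, a copy of $\Test_B$, with degree bound $n/k$, on the \emph{column} $\{a\}\times B$.
\end{itemize}
All other variables of a child are private to it.

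\paragraph{Size.} The degree bound of a child is $2^{\ell'}$ with $2\le\ell'\le\ell/2+1$. So $\ell-2$ is at least halved at each level, and the
depth $r$ satisfies $2^r\le2\ell$. The rows and columns have total size $(32k+16k)|B|=48|D|$. Hence the leaves have total size at most
$48^r|D|=O(n\ell^6)$, which bounds the numbers of variables and equations. An equation has at most $64$ variables. A variable belongs to one or two
children, hence to at most $2^r$ leaves and $O(\ell)$ equations.

\subsection{Soundness}

\begin{fact}[{bivariate test \cite{PS94}, in the form of \cite[Lemma~6.13 and \S6.6]{BS08}}]\label{fact:PS}
Let $A,B\subseteq\F$, $d_1\le|A|/4$, $d_2\le|B|/8$ and $y:A\times B\to\F$. Let $\varepsilon$ be the sum of the distances of all rows $y(\cdot,\beta)$ from
degree at most $d_1$ and of all columns $y(a,\cdot)$ from degree at most $d_2$. Then $y$ is within distance $128\varepsilon$ of a polynomial $P(X,Y)$ with
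$\deg_XP\le d_1$ and $\deg_YP\le d_2$.
\end{fact}

\begin{proof}[Proof of Theorem~\ref{thm:mod}(a)]
We show by induction that, for a test of depth at most $r$, the table $y|_D$ is within distance $64\cdot129^rv$ of a polynomial of degree at most $2n-4$.
This suffices, as $129^r\le(2\ell)^8$ when $2^r\le2\ell$. At a leaf the distance is at most $64$, and it is $0$ if $v=0$.

Otherwise apply the induction hypothesis to the children. Row $\beta$ is at some distance $\varepsilon_\beta$ from a polynomial $f_\beta$ of degree at most
$4k-4\le|A|/4$. Each column is at some distance from a polynomial of degree at most $2n/k-4\le|B|/8$. The sum $\varepsilon$ of all these distances is at most
$64\cdot129^{r-1}v$. Fact~\ref{fact:PS} gives a polynomial $P$ with these degree bounds that differs from $y$ at $\varepsilon'_\beta$ points of
$A\times\{\beta\}$, where $\sum_\beta\varepsilon'_\beta\le128\varepsilon$. The polynomial $g=P(X,\varphi(X))$ has degree at most
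\[(4k-4)+k(2n/k-4)=2n-4,\]
and it agrees with $P(X,\beta)$ on $F_\beta$.

If $f_\beta=P(X,\beta)$, then $y|_D$ and $g$ differ at no more than $\varepsilon_\beta$ points of $F_\beta$. If not, then $f_\beta$ and $P(X,\beta)$ differ at more
than $12k$ points of $A$, so $\varepsilon_\beta+\varepsilon'_\beta\ge k=|F_\beta|$. In both cases $F_\beta$ contributes at most
$\varepsilon_\beta+\varepsilon'_\beta$ to the distance between $y|_D$ and $g$. The total is at most $129\varepsilon$.
\end{proof}

\subsection{Moduli}

\begin{proof}[Proof of Theorem~\ref{thm:mod}(b)]
We use induction on $\ell$. At a leaf take $G=Z_S$. Otherwise assign each element of $S$ to one child that contains it. By induction the part assigned to
row $\beta$ has a modulus $G^{\rm row}_\beta(X)$, the part assigned to column $a$ has a modulus $G^{\rm col}_a(Y)$, and the degrees of all these moduli sum to
at most $|S|$.

Expansion in base $\varphi$ gives, for each $f\in\F[X]$, a unique $f^\sharp(X,Y)$ with $\deg_Xf^\sharp<k$ and $f^\sharp(X,\varphi(X))=f$. The map
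$f\mapsto f^\sharp$ is linear, and $\deg_Yf^\sharp\le(\deg f)/k$. The conditions
\[
G^{\rm row}_\beta(X)\mid G^\sharp(X,\beta)\quad(\beta\in B),\qquad G^{\rm col}_a(Y)\mid G^\sharp(a,Y)\quad(a\in A)
\]
are at most $|S|$ homogeneous linear equations in the coefficients of $G$. So they have a nonzero solution $G$ of degree at most $|S|$, which we scale to be
monic.

Let $g=Gf\in\Pol_n$ and put $P=G^\sharp f^\sharp$. Then
\[
P(X,\varphi(X))=g,\qquad\deg_XP<2k,\qquad\deg_YP\le(\deg g)/k<n/k .
\]
Give each variable $(a,\beta)$ the value $P(a,\beta)$. Row $\beta$ is then a multiple of $G^{\rm row}_\beta$ in $\Pol_{2k}$, and column $a$ is a multiple of
$G^{\rm col}_a$ in $\Pol_{n/k}$. So each row and column has a certificate that vanishes on its part of $S$. The children share only variables $(a,\beta)$, so
these certificates combine to a certificate for $g$ that vanishes on $S$.
\end{proof}

Part (b) with $S=\emptyset$ and part (a) with $v=0$ show that $\Test_D$ is a degree test. This completes the proof of Theorem~\ref{thm:mod}.

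\subsection{The transposed test}

Write $\langle f,g\rangle=\sum_{z\in D}f(z)g(z)$. If $\deg f<|D|$, Lagrange interpolation shows that the coefficient of $X^{|D|-1}$ in $f$ is
$\sum_{z\in D}f(z)/Z_D'(z)$. As $Z_D'$ is constant, every polynomial of degree at most $16n-2$ sums to zero over $D$. Comparing dimensions gives
\begin{equation}\label{eq:dual}
\Pol_{14n}^\perp=\Pol_{2n}\quad\text{in }\F^D .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dual}]
Let $M\in\F^{J\times I}$ be the matrix of $\Test_D$, with one row per equation. For $g\in\F^D$ and $0\le j<14$, let $g_j\in\F^I$ equal $z^{jn}g(z)$ at $z\in D$
and $0$ outside $D$. The test $\Test_D^*$ has variables $g\in\F^D$ and $u_0,\dots,u_{13}\in\F^J$, and equations
\[M^{\mathsf T}u_j=g_j\qquad(0\le j<14).\]
It is sparse, because each column of $M$ has $O(\ell)$ nonzero entries.

\emph{Certified words have low degree.} Suppose that the equations hold, and let $y$ be a $\Test_D$-certificate for some $f\in\Pol_n$. Then
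$\langle g,X^{jn}f\rangle=g_j^{\mathsf T}y=u_j^{\mathsf T}My=0$. The polynomials $X^{jn}f$ span $\Pol_{14n}$, so $g\in\Pol_{2n}$ by~\eqref{eq:dual}.

\emph{Moduli.} Let $|S|\le n/\kappa$. Put $S_0=S\cap D$, and let $J_0\subseteq J$ be the set of indices at which $S$ contains an entry of some $u_j$. Thus
$|S_0|+|J_0|\le|S|$. Let $\mathcal Y$ be the space of all $y\in\F^I$ that satisfy the equations of $\Test_D$ outside $J_0$. By Theorem~\ref{thm:mod}(a), each
$y\in\mathcal Y$ has
\[y|_D=f_y+e_y,\qquad f_y\in\Pol_{2n},\qquad e_y\text{ of weight at most }\kappa|J_0|\le n .\]
A nonzero element of $\Pol_{2n}$ has weight more than $14n$. So $e_y$ is unique. It is also linear in $y$, because $e_{y+cy'}-e_y-ce_{y'}$ lies in $\Pol_{2n}$ and has
weight at most $3n$. Let $W\subseteq D$ be the union of the supports of all $e_y$. For uniform $y\in\mathcal Y$, each point of $W$ lies in the support of $e_y$ with
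probability at least $\frac12$. Hence $|W|\le2\kappa|J_0|$.

We claim that $G=Z_{W\cup S_0}$ is a modulus for $S$; it divides $Z_D$ and has degree at most $2\kappa|S|$. Let $g\in\Pol_n$ be a multiple of $G$. For every
$y\in\mathcal Y$,
\[g_j^{\mathsf T}y=\langle X^{jn}g,f_y\rangle+\langle X^{jn}g,e_y\rangle=0 .\]
Here the first term vanishes by~\eqref{eq:dual}, and the second because $g$ vanishes on $W$. So $g_j$ lies in $\mathcal Y^\perp$, which is the span of the rows of $M$
outside $J_0$. That is, $g_j=M^{\mathsf T}u_j$ for some $u_j$ that vanishes on $J_0$. As $g$ vanishes on $S_0$, the certificate $(g,u_0,\dots,u_{13})$ vanishes on $S$.

For $S=\emptyset$ we get $G=1$. So every $g\in\Pol_n$ has a certificate, and $\Test_D^*$ is a degree test.
\end{proof}

\section{Zero-knowledge-preserving gap amplification}\label{sec:amp}

This section proves Theorem~\ref{thm:amp}. The locality of Dinur's transformation was observed in \cite{ZOGS26} and worked out in \cite[\S6]{PF26}. We include the
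argument for completeness and claim nothing new.

\subsection{One round}

A \emph{constraint graph} $\Gr$ has a constraint on each edge, which restricts the labels of its two ends. Its size is the number of vertices plus the number of edges.
$\UNSAT(\Gr)$ is the least fraction of edges violated by a labelling.

\begin{fact}[{gap amplification \cite[Theorem~1.5 and its construction]{Din07}}]\label{fact:dinur}
There are constants $E_C\in\mathbb N$ and $\gD\in(0,1)$ and a polynomial-time map $\Gr\mapsto\Gr'$ on constraint graphs with labels in $\{0,1\}^3$ that multiplies the size
by at most $2^{E_C}$ and has $\UNSAT(\Gr')\ge\min(2\,\UNSAT(\Gr),\gD)$. It consists of three steps.
\begin{enumerate}[nosep]
\item \emph{Preprocessing} replaces each vertex by a set of copies and outputs a graph of constant degree. Each edge carries an equality constraint between copies of one
vertex, an original constraint between copies of its two ends, or no constraint.
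\item \emph{Powering} keeps the vertices. A new label lists claimed old labels for vertices within a constant distance. Each new constraint checks only that two such lists
are consistent with each other and with old constraints.
\item \emph{Composition} replaces each vertex by a block of constant size, meant to hold a fixed encoding of its label. It replaces each edge by a constraint graph of constant
size on the two blocks and on fresh vertices. If the blocks encode labels that satisfy the edge, some labelling of the fresh vertices satisfies this graph.
\end{enumerate}
\end{fact}

Park and Fan correct some details of the printed proof of this result \cite[\S6]{PF26}. Their corrections affect the constants, but not the statement or the description above.

\begin{lemma}\label{lem:round}
For an absolute integer $E_L$, there is a $2^{E_L}$-local map that takes satisfying labellings of $\Gr$ to satisfying labellings of $\Gr'$.
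\end{lemma}
\begin{proof}
In the first step give each copy the label of its original. In the second let each vertex list the true labels; there are constantly many, because the degree is constant. In the
third encode each label. For each edge, give the fresh vertices the lexicographically first labelling that satisfies its graph, or the zero labelling if there is none. This is a
search of constant size that depends on two labels. Each step takes satisfying labellings to satisfying labellings and computes each new label from constantly many old ones.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem~\ref{thm:amp}]
Form a graph with a vertex for each clause and for each variable that occurs. Join each clause to its three variables. The label of a clause claims values for these variables. Its
$j$-th edge checks that the claims satisfy the clause and that the $j$-th claim is the first bit of the variable's label. This graph has size $O(m)$, and a $3$-local map takes
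satisfying assignments to satisfying labellings. If every assignment violates at least $\gamma m$ clauses, then $\UNSAT\ge\gamma/3$, since each clause violated by the first bits has
a violated edge.

Apply Fact~\ref{fact:dinur} and Lemma~\ref{lem:round} $\lceil\log(3/\gamma)\rceil$ times. The final graph has size $O(m\gamma^{-E_C})$, the composed map is
$O(\gamma^{-E_L})$-local, and in the second case $\UNSAT\ge\gD$. The proof lists the three bits of every label.

Pad the list of edges with trivial checks up to the next power of two. The verifier draws $\lceil2/\gD\rceil$ independent entries of this list and accepts iff all of them hold. It
reads at most $Q=6\lceil2/\gD\rceil$ bits, and its soundness error is at most $(1-\gD/2)^{2/\gD}\le1/e$.
\end{proof}

\section{Related work and credits}\label{sec:related}

\paragraph{Zero-knowledge PCPs.} Apart from the strict running times, Theorem~\ref{thm:main} is due to Park and Fan \cite{PF26}. We keep their outline of a shell, a lazy sampler and
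local gap amplification, which builds on \cite{BCGV16,BCFGRS17,GOS25,ZOGS26}. We use none of their lemmas, and we do not use the product expansion of Bafna and Vyas \cite{BV26}
on whose proof their locator lemma is modelled. Our account of the techniques of \cite{ZOGS26,BV26} follows \cite{PF26}. The plan of first making the witness resistant to leakage and then
applying a PCP with limited leakage is that of Ishai, Weiss and Yang \cite{IWY16}. Our intermediate formula $\Phi_1$ is an analogue of a private circuit \cite{ISW03}.

\paragraph{Multipliers and duality.} Finding a low-degree multiplier by counting dimensions is the error-locator method, used for bivariate testing in \cite{PS94} and on the points of a
view in \cite{PF26}. Random bivariate lifts with spare degree are considered in \cite[App.~B.3]{PF26}, as a design that fails when the simulator may read only input values. The link
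between privacy and the dual code is classical in secret sharing \cite{Mas93}, and a soundness parameter similarly controls distance in quantum weight reduction \cite{Has21}. What we
believe to be new is the bound on leakage by a modulus (Theorem~\ref{thm:mod}(b)), the transposed proof of proximity (Theorem~\ref{thm:dual}), and their combination.

\paragraph{Credits.} Table~\ref{tab:credits} lists the remaining borrowed ingredients.

\begin{table}[ht]
\centering\small
\begin{tabularx}{\linewidth}{YYl}
\toprule
ingredient & source & use\\\midrule
recursive proof of proximity on subspaces & \cite{BS08}, using \cite{PS94} & Section~\ref{sec:key}\\
arithmetisation by routing; division by $Z_H$ & \cite{BFLS91,PS94,BS08} & Section~\ref{sec:main}\\
copies of a variable as a cycle of a permutation & standard, e.g.\ \cite{GWC19} & Lemma~\ref{lem:arith}\\
masking by multiples of $Z_H$ & \cite{BCGV16} & Lemma~\ref{lem:sim}\\
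query-by-query sampling by linear algebra & \cite{BCFGRS17,PF26} & Lemma~\ref{lem:sim}\\
local maps preserve zero knowledge & \cite[Lemma~3.2]{GOS25} & Lemma~\ref{lem:comp}\\
gap amplification; its locality & \cite{Din07}; \cite{ZOGS26,PF26} & Section~\ref{sec:amp}\\
\bottomrule
\end{tabularx}
\caption{Credits.}\label{tab:credits}
\end{table}

\section*{AI methodology}
The arguments and the text of this paper were produced by Claude, an AI system made by Anthropic. No proof depends on a computation. The proofs have not been refereed or formally verified.

\begin{thebibliography}{BCFGRS17}\small

\bibitem[ALMSS98]{ALMSS98} S.~Arora, C.~Lund, R.~Motwani, M.~Sudan and M.~Szegedy. Proof verification and the hardness of approximation problems. \emph{J.~ACM} 45(3), 1998.

\bibitem[AS98]{AS98} S.~Arora and S.~Safra. Probabilistic checking of proofs: a new characterization of NP. \emph{J.~ACM} 45(1), 1998.

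\bibitem[BCFGRS17]{BCFGRS17} E.~Ben-Sasson, A.~Chiesa, M.~A.~Forbes, A.~Gabizon, M.~Riabzev and N.~Spooner. Zero knowledge protocols from succinct constraint detection. \emph{TCC} 2017.

\bibitem[BCGV16]{BCGV16} E.~Ben-Sasson, A.~Chiesa, A.~Gabizon and M.~Virza. Quasi-linear size zero knowledge from linear-algebraic PCPs. \emph{TCC} 2016-A.

\bibitem[Ben64]{Ben64} V.~E.~Bene\v{s}. Optimal rearrangeable multistage connecting networks. \emph{Bell System Tech.~J.} 43(4), 1964.

\bibitem[BFLS91]{BFLS91} L.~Babai, L.~Fortnow, L.~A.~Levin and M.~Szegedy. Checking computations in polylogarithmic time. \emph{STOC} 1991.

\bibitem[BS08]{BS08} E.~Ben-Sasson and M.~Sudan. Short PCPs with polylog query complexity. \emph{SIAM J.~Comput.} 38(2), 2008.

\bibitem[BV26]{BV26} M.~Bafna and N.~Vyas. Preprint on private PCPs and product expansion, 2026. Cited through \cite{PF26}.

\bibitem[Coo88]{Coo88} S.~A.~Cook. Short propositional formulas represent nondeterministic computations. \emph{Inform.\ Process.\ Lett.} 26(5), 1988.

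\bibitem[CZ13]{CZ13} P.~Corvaja and U.~Zannier. Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields. \emph{J.~Eur.\ Math.\ Soc.} 15(5), 2013.

\bibitem[Din07]{Din07} I.~Dinur. The PCP theorem by gap amplification. \emph{J.~ACM} 54(3), 2007.

\bibitem[GJ26]{GJ26} W.~Gay and F.~G.~Jeronimo. Constant-query PCPs of length $O(n\log n)$ for Circuit-SAT via code-to-PCP holography. arXiv:2611.37771, 2026.

\bibitem[GOS25]{GOS25} T.~Gur, J.~O'Connor and N.~Spooner. A zero-knowledge PCP theorem. \emph{STOC} 2025. arXiv:2411.07972.

\bibitem[GWC19]{GWC19} A.~Gabizon, Z.~J.~Williamson and O.~Ciobotaru. PLONK: permutations over Lagrange-bases for oecumenical noninteractive arguments of knowledge. IACR ePrint 2019/953.

\bibitem[Has21]{Has21} M.~B.~Hastings. On quantum weight reduction. arXiv:2102.10030, 2021.

\bibitem[ISW03]{ISW03} Y.~Ishai, A.~Sahai and D.~Wagner. Private circuits: securing hardware against probing attacks. \emph{CRYPTO} 2003.

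\bibitem[IWY16]{IWY16} Y.~Ishai, M.~Weiss and G.~Yang. Making the best of a leaky situation: zero-knowledge PCPs from leakage-resilient circuits. \emph{TCC} 2016-A.

\bibitem[KPT97]{KPT97} J.~Kilian, E.~Petrank and G.~Tardos. Probabilistically checkable proofs with zero knowledge. \emph{STOC} 1997.

\bibitem[LN97]{LN97} R.~Lidl and H.~Niederreiter. \emph{Finite Fields}. Second edition, Cambridge University Press, 1997.

\bibitem[Mas93]{Mas93} J.~L.~Massey. Minimal codewords and secret sharing. \emph{6th Joint Swedish--Russian Workshop on Information Theory}, 1993.

\bibitem[PF26]{PF26} I.~Park and C.~Fan. Zero knowledge for free up to linear query bounds: quasilinear-size constant-query zero-knowledge PCPs. arXiv:2610.29066, 2026.

\bibitem[PS94]{PS94} A.~Polishchuk and D.~A.~Spielman. Nearly-linear size holographic proofs. \emph{STOC} 1994.

\bibitem[Tse68]{Tse68} G.~S.~Tseitin. On the complexity of derivation in propositional calculus. \emph{Studies in Constructive Mathematics and Mathematical Logic, Part~II}, 1968.

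\bibitem[Wak68]{Wak68} A.~Waksman. A permutation network. \emph{J.~ACM} 15(1), 1968.

\bibitem[ZOGS26]{ZOGS26} H.~Zeilberger, J.~O'Connor, T.~Gur and N.~Spooner (author list as in \cite{PF26}). Zero-knowledge PCPs of quasilinear size via locally simulatable sheaf codes. IACR ePrint 2026/1868.

\end{thebibliography}

\end{document}
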